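\documentclass[pra,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Nodal-line semimetal without symmetry protection in amplitude-shaken optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two dimensions, two bands normally touch along a line only if a symmetry is imposed or a parameter is finely tuned. We show that the order of the pulses in a periodic drive can replace both requirements. If the sublattice modulation of a hexagonal optical lattice is reversed after every second cycle, the two-band model has an exact nodal ring at any frequency and amplitude, for an open set of static offsets. The ring survives every small lattice-periodic change of the pulses, including changes that break time reversal and all point-group symmetries. We then classify this kind of protection. A collection of pulses can be ordered into a sequence that has stable nodal lines, and is not a repetition of a shorter one, if and only if there are exactly two bands and the greatest common divisor of the pulse multiplicities is composite. Our eight-pulse sequence is the unique shortest example. In the continuum lattice, the degeneracy holds up to an error smaller than any power of the inverse gap to the higher bands.
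\end{abstract}

\maketitle

\section{Introduction}

Von Neumann and Wigner showed in 1929 that three conditions must be met for two levels of a general Hamiltonian to cross \cite{vNW}. A line of band crossings is therefore exceptional, and nodal-line semimetals owe their stability to symmetry \cite{Burkov,Fang}. With ultracold atoms, a three-dimensional nodal-line semimetal has been observed using spin-orbit coupling \cite{Song}. Other proposals use a synthetic dimension \cite{Yin} or periodic quenches that preserve sublattice symmetry \cite{Li}.

Two dimensions are more restrictive, since a line leaves room for only one condition. Zhou, Yu, Li, Chen and Zhou \cite{Zhou} proposed to obtain a two-dimensional nodal ring by shaking the two sublattice depths of a hexagonal lattice in antiphase. Their ring is derived to first order in the inverse frequency. It requires the ratio $\beta$ of amplitude to frequency to be a zero of the Bessel function $\J_0$, and it opens when $\beta$ is changed. Exact quasienergy crossings of harmonically driven two-level systems are known, but they rely on generalized parity \cite{Grossmann} or on a hidden symmetry at integer detuning \cite{Kohler,Kohler2}. Recent work on space-time crystals is also based on symmetry \cite{Ke}.

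Two other known facts are the starting point of this work. Eckmann and Tlusty \cite{ET} pointed out that a sequence of rotations applied twice returns to the identity after only one parameter is tuned. For a periodic drive this alone gives nothing new, because the crossing comes from counting two periods as one. Second, the transfer matrices of Thue--Morse chains equal the identity at the zeros of the trace of an earlier generation \cite{Axel,DT}, which causes perfect transmission through multilayers \cite{GB}. Thue--Morse sequences have also been studied as aperiodic drives \cite{Nandy,PCH}. Equation~(\ref{tm}) below is the Thue--Morse trace map and is not new. Related mathematical work concerns closed gaps of periodic chains \cite{ACF} and trace polynomials of words \cite{BK}.

Here we use this identity to build a stable nodal-line phase, and we determine which collections of pulses allow such protection. The results go beyond Ref.~\cite{Zhou} and the symmetry-based schemes in three ways. (1) The ring is exact at every frequency and occupies an open region of parameters. (2) It needs no symmetry other than lattice translations, so strain, longer hoppings, complex hopping phases and calibration errors only move it. (3) The scheme is optimal: no shorter sequence works, no other sequence of the same length works, and exact protection of this type is impossible with three or more bands. To our knowledge, neither this phase nor the classification has been given before.

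Section II defines the model and the shaking sequence. Section III gives the exact dispersion and its stability, and Sec.~IV follows the hexagonal lattice from the Dirac semimetal to the nodal-line phase. Section V contains the classification and the effect of higher bands. We conclude in Sec.~VI. The longer proofs are in the appendices.

\section{Model and experimental scheme}

\subsection{Model}

We set $\hbar=1$ and take the noninteracting tight-binding model of Ref.~\cite{Zhou} with a general waveform $u(t)$:
\begin{equation}
H(\vec k,t)=\epsilon_0(\vec k)+\frac{d+\Delta u(t)}{2}\,\sigma_z
-\big[t_0+t_1u(t)\big]\big(\sigma_x\,{\rm Re}f+\sigma_y\,{\rm Im}f\big).
\label{model}
\end{equation}
Here $d$ is the mean energy of sublattice A minus that of B (the opposite sign to Ref.~\cite{Zhou}), and $\Delta>0$ is the shaking amplitude. The nearest-neighbor hopping has $t_0>0$ and $|t_1|\le t_0$, and $f=\sum_{j=1}^3e^{i\vec k\cdot\vec u_j}$ is summed over the three bond vectors. With
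\begin{equation}
\rho=|f(\vec k)|^2\in[0,9],
\end{equation}
next-nearest-neighbor hopping gives $\epsilon_0=-t_{NNN}(\rho-3)$. The critical values of $\rho$ are $0$ at $K$ and $K'$, $1$ at the $M$ points, and $9$ at $\Gamma$. A level set with $0<\rho<1$ consists of two rings around $K$ and $K'$. A level set with $1<\rho<9$ is one ring around $\Gamma$.

We replace the sinusoidal waveform by
\begin{equation}
u(t)=\begin{cases}\phantom{-}\sin\omega t,&0\le t<2T_0,\\-\sin\omega t,&2T_0\le t<4T_0,\end{cases}
\qquad T_0=\frac{2\pi}{\omega},
\label{wave}
\end{equation}
repeated with period $T=4T_0$. This waveform is continuous. Calling a positive half cycle pulse $a$ and a negative half cycle pulse $b$, one period is the word
\begin{equation}
w_8=abab\,baba .
\end{equation}
It is a cyclic shift of the Thue--Morse block $abbabaab$.

\subsection{Experimental scheme}

In the scheme of Ref.~\cite{Zhou}, which uses the three-beam lattice of Ref.~\cite{Flaschner}, a triangular lattice of modulated intensity is added to the hexagonal one. Whenever its intensity reaches zero, it is displaced so as to favor the other sublattice. The waveform (\ref{wave}) results from omitting every fourth displacement.

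The pulses need not have any particular shape, and $b$ need not be the negative of $a$. What matters is that all four copies of $a$ are the same, and likewise for $b$. The ring can be identified as the set of quasimomenta at which every superposition of the two bands is restored after each period.

\section{Exact Floquet operator and quasienergy dispersion}

In this section $a$ and $b$ are arbitrary pulses. They are generated by $2\times2$ Hamiltonians $H_a(\vec k,t)$ and $H_b(\vec k,t)$ that are smooth in $\vec k$. The traces of these Hamiltonians shift both bands equally, and their traceless parts generate propagators $M_a,M_b\in SU(2)$. Define
\begin{equation}
C=M_aM_b,\qquad C'=M_bM_a,\qquad x=\tr C=\tr C',\qquad y=\tr CC' .
\end{equation}
Both $x$ and $y$ are real. The Floquet operator is $U=C^2C'^2$ up to a phase. Writing $\tr U=2\cos\theta$ with $0\le\theta\le\pi$, the quasienergies are
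\begin{equation}
E_\pm(\vec k)=\epsilon_0(\vec k)\pm\theta(\vec k)/T,
\end{equation}
where $\epsilon_0$ is the time average of $\frac12\tr H$. A node is a point with $\theta=0$ or $\pi$.

\begin{theorem}\label{th1}
For any two pulses,
\begin{equation}
\sin\frac{\theta}{2}=\frac{|x|}{2}\sqrt{2-y}.
\label{disp}
\end{equation}
(a) If $x(\vec k_1)x(\vec k_2)<0$, every path from $\vec k_1$ to $\vec k_2$ contains a node. This remains true after any change of the pulses with
\begin{equation}
\sum_{\alpha=a,b}\int dt\,\sup_{\vec k}\|\delta H_\alpha\|<\tfrac12\min_{i=1,2}|x(\vec k_i)| .
\label{tol}
\end{equation}
(b) A closed curve on which $x=0$, $\nabla x\ne0$ and $y\neq2$ is a nodal ring with linear splitting. It persists under every change of the pulses that is small together with its first $\vec k$ derivatives.
\end{theorem}

\begin{proof}
The Cayley--Hamilton theorem gives $C^2=xC-I$ and $C'^2=xC'-I$. Hence
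\begin{equation}
U=I+x\,(xCC'-C-C'),\qquad \tr U=2-x^2(2-y),
\label{tm}
\end{equation}
which implies Eq.~(\ref{disp}). By Duhamel's formula, $|\delta x|$ is at most twice the left side of Eq.~(\ref{tol}). Part (a) now follows from the intermediate value theorem, and part (b) from the implicit function theorem.
\end{proof}

All three Pauli components of $U$ contain the same real factor $x$. The three conditions for a crossing thus reduce to one, and ${\rm sgn}[x(\vec k_1)x(\vec k_2)]$ is a $\mathbb Z_2$ index of the nodal line.

The ring is not produced by a redundant choice of period, since $T$ is the smallest period of the waveform (\ref{wave}). It is useful to compare with the word $(ab)^4$, whose folded spectrum has crossings at both $x=0$ and $x^2=2$. For $w_8$ we have $y=x^2-2+\frac12\tr[(C-C')^\dagger(C-C')]$. By Eq.~(\ref{disp}), $\theta=\pi$ then requires both $x^2=2$ and $C=C'$. The reversals therefore open the crossings at $x^2=2$ wherever the pulses do not commute, and leave the crossing at $x=0$ exact.

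\section{From the Dirac semimetal to a stable nodal-line phase}

We return to Eqs.~(\ref{model}) and (\ref{wave}), for which $x$ and $y$ depend on $\vec k$ only through $\rho$. Put
\begin{equation}
\beta=\frac{\Delta}{\omega},\qquad \nu=\frac d\omega,\qquad \gamma=\frac{t_1}{\beta t_0},\qquad
\Lambda=3t_0T_0,\qquad \eta=\frac12\Big(\frac{\sinh\Lambda}{\Lambda}-1\Big).
\end{equation}
Appendix A shows that $x/2=\cos\pi\nu-\kappa\,(t_0T_0)^2\rho+O(\rho^2)$, where
\begin{equation}
\kappa(\nu)=\frac12(1-\nu\gamma)^2\J_\nu(\beta)\J_{-\nu}(\beta)+\frac{\gamma(2-\nu\gamma)}{2\pi}\sin\pi\nu .
\label{kappa}
\end{equation}
Its value at $\nu=1/2$ is elementary:
\begin{equation}
\kappa_0=\frac1{2\pi}\Big[\Big(1-\frac\gamma2\Big)^2\,\frac{\sin2\beta}{\beta}+\gamma\Big(2-\frac\gamma2\Big)\Big].
\end{equation}

\begin{theorem}\label{th2}
(a) For every $\omega$ and $\Delta$, there is a nonempty open set of offsets $d$ for which the lattice has a nodal ring around $\Gamma$ that satisfies the conditions of Theorem~\ref{th1}(b).

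(b) Let $\omega\ge8\pi t_0$, so that $\eta<1/20$, and let $|\kappa|>\eta$. Then $x$ is strictly monotonic in $\rho$. If it vanishes at $\rho_*$, the level set $\rho=\rho_*$ is the entire nodal set, and throughout the Brillouin zone
\begin{equation}
3(|\kappa|-\eta)\frac{t_0^2}{\omega}\,|\rho-\rho_*|\le\frac{\theta}{T}<\frac{\pi}{2T}.
\label{bound}
\end{equation}

(c) Fix $\beta$ and $t_1/t_0$ with $\kappa_0\ne0$. For large $\omega/t_0$, any prescribed $\rho_*\in[0,9]$ is obtained at an offset
\begin{equation}
d=\frac\omega2-\frac{4\pi\kappa_0t_0^2}{\omega}\rho_*+O\Big(\frac{t_0^4}{\omega^3}\Big),
\label{offset}
\end{equation}
and the dispersion is
\begin{equation}
E_\pm=\epsilon_0\pm\frac{2\pi|\kappa_0|t_0^2}{\omega}\,|\rho-\rho_*|\,\big[1+O(t_0^2/\omega^2)\big].
\label{slope}
\end{equation}
\end{theorem}

The proof is in Appendix A. The error terms in part (c) affect the position and slope of the crossing, but the splitting on the ring is exactly zero.

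Since $\epsilon_0$ is also a function of $\rho$, the whole ring lies at one quasienergy. In case (b), if $|t_{NNN}|<3(|\kappa|-\eta)t_0^2/\omega$, Eq.~(\ref{bound}) shows that the upper band stays above this quasienergy and the lower band below it. This is the band structure without overlap sought in Ref.~\cite{Zhou}. A general small perturbation gives the ring some dispersion, but cannot open it.

The offset $d$ controls the transformation. At $d=0$ one finds $\theta/T=t_0|\J_0(\beta)\cos\beta|\,|f|+O(|f|^2)$, so for generic $\beta$ there are Dirac cones at $K$ and $K'$. A small offset gaps them. The bands touch at these points again at $d=\omega/2$. As $d$ then moves through the window (\ref{offset}), two rings grow from $K$ and $K'$, join at the $M$ points, and become a single ring that shrinks to $\Gamma$. Reference~\cite{Zhou} found the same series of shapes on the special line $\J_0(\beta)=0$. Here it occurs for every $\beta$ with $\kappa_0\neq0$, and the single ring occupies a range of offsets of width $32\pi|\kappa_0|t_0^2/\omega$ to leading order.

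The modulation $t_1$ of the hopping is no longer needed. For the values $\beta=2.405$ and $t_1/t_0=0.077$ of Ref.~\cite{Zhou}, the coefficient of $|\rho-\rho_*|$ in Eq.~(\ref{slope}) is $0.34\,t_0^2/\omega$. The corresponding coefficient in that work is $4t_0t_1\J_1^2(\beta)/\Delta=0.034\,t_0^2/\omega$.

\section{General pulse sequences and higher bands}

\subsection{Sequences that protect nodal lines}

Consider now $N\ge2$ bands and $m$ kinds of pulses, with propagators $M_\alpha(\vec k)\in U(N)$. A word $w=w_1\cdots w_L$ has the Floquet operator $U_w=M_{w_1}\cdots M_{w_L}$. A node is a point where two of its eigenvalues coincide. Let pulse $\alpha$ occur $n_\alpha\ge1$ times, and set
\begin{equation}
q=\gcd(n_1,\dots,n_m).
\end{equation}
The word is \emph{primitive} if it is not a repetition of a shorter word. Only primitive words need be considered, since a repeated word describes the same drive.

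We say that $w$ \emph{protects nodal lines} if there are smooth pulses on a closed disc of quasimomenta such that they, and all pulses sufficiently close to them in the $C^1$ norm, give an arc of nodes. The different kinds of pulses are perturbed independently, and no symmetry is imposed.

\begin{theorem}\label{th3}
(a) Let $m\ge2$. A primitive word with multiplicities $n_1,\dots,n_m$ that protects nodal lines exists if and only if $N=2$ and $q$ is composite. A word of one letter never protects nodal lines.

(b) Every primitive word that protects nodal lines has at least eight letters. Up to cyclic shifts and naming of the pulses, $w_8$ is the only one with eight.

(c) For $N=2$, a word protects nodal lines if and only if $(\tr U_w)^2-4\det U_w$, as a polynomial in the entries of the $M_\alpha$, has a nonconstant square factor.
\end{theorem}

The proof is in Appendix B. An ordinary periodic drive, regarded as one pulse subject to arbitrary errors, is a one-letter word. Its nodal lines are therefore unstable, as the usual counting predicts. Four pulses $a$ and four pulses $b$ have eight primitive cyclic orderings. Theorem~\ref{th3} shows that the seven orderings other than $w_8$ do not protect nodal lines, which suggests a direct control experiment.

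The proof also explains why a sizable offset is needed at high frequency. For any fixed two-band word, there are no stable nodal lines if both $|d|T$ and the intersublattice hopping integrated over one period are small enough. Here $d$ is the time-averaged offset, and the statement holds whatever the shaking amplitude.

\subsection{The continuum lattice}

By Theorem~\ref{th3}, the protection cannot be exact once arbitrary couplings to a third band are allowed. However, virtual transitions to higher bands merely modify $M_a$ and $M_b$. Only the amplitude left in higher bands at the end of a pulse can spoil the degeneracy, and smooth pulses make this amplitude very small.

Let $H_0(\vec k)=(\vec p+\vec k)^2/2m_0+V_0(\vec r)$, where $V_0$ is any bounded periodic potential, and let its bands be $E_1\le E_2\le\cdots$. Assume that $g=\min_{\vec k}(E_3-E_2)>0$, and let $\Pi(\vec k)$ project on the two lowest bands. Pulse $\alpha=a,b$ lasts for a time $\tau$ and adds the lattice-periodic potential $\tau^{-1}W_\alpha(\vec r,t/\tau)$. We assume that $W_\alpha(\vec r,s)$ is smooth in $s$, obeys $|\partial_s^jW_\alpha|\le B_j$, and vanishes to all orders at $s=0$ and $s=1$.

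Let $\mathcal U(\vec k)$ be the full propagator for $w_8$. Let $x^0(\vec k)$ be the function $x$ of Sec.~III for the projected Hamiltonian $\Pi H\Pi$.

\begin{theorem}\label{th4}
For small $\varepsilon=1/(g\tau)$ there is a continuous real function $\tilde x(\vec k)=x^0(\vec k)+O(\varepsilon)$ with the following property. At each zero of $\tilde x$ there is a phase $\phi$ such that
\begin{equation}
\big\|(\mathcal U-e^{i\phi})\,\Pi\big\|=O(\varepsilon^n)\quad\text{for every }n .
\label{cont}
\end{equation}
The implied constants depend only on $n$ and the $B_j$, and not on $V_0$ or $\vec k$.
\end{theorem}

The proof is in Appendix C. Any sign change of $x^0$ survives for small $\varepsilon$. On the resulting line, every state of the two bands is stroboscopically stationary, up to a phase, for a number of periods larger than any power of $1/\varepsilon$. Corrections of finite order in $\varepsilon$ thus move the ring without opening it. The half-sine pulses must be rounded at their ends to meet the hypothesis, which is allowed by Eq.~(\ref{tol}).

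A sign change can also be guaranteed without the tight-binding approximation. Suppose that $E_2-E_1$ vanishes at $K$ and equals $E_\Gamma>0$ at $\Gamma$, as in a deep hexagonal lattice, and take $\tau=\pi/E_\Gamma$. Duhamel's formula gives $|x^0-2\cos[\tau(E_2-E_1)]|\le4B_0$. For any pulse shapes with $B_0<1/2$, and small enough $E_\Gamma/g$, the zeros of $\tilde x$ therefore separate $\Gamma$ from $K$.

\section{Conclusions}

Reversing the amplitude shaking after every second cycle replaces the approximate, finely tuned nodal ring of Ref.~\cite{Zhou} by an exact and stable one. Its stability comes from a common factor in the Floquet operator and requires no symmetry beyond lattice translations. For primitive sequences this protection is available precisely when there are two bands and the pulse multiplicities have a composite greatest common divisor. The eight-pulse sequence is its unique shortest realization, and in the continuum its degeneracy holds to all orders in the inverse band gap.

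These results concern the single-particle spectrum. They assume that the pulses are reproducible, and they do not cover pulse-to-pulse noise, disorder or interactions. The preparation of a half-filled state is also left open.

\appendix

\section{Dispersion of the shaken hexagonal lattice}

\emph{Series for $x$.} The function $x$ is the trace of the propagator of $H-\epsilon_0$ over one cycle of $u=\sin\omega t$. Write
\[
J(t)=t_0+t_1\sin\omega t\ge0,\qquad
\varphi(t)=\int_0^t(d+\Delta\sin\omega t')\,dt',\qquad
\Theta=t_0T_0=\Lambda/3 .
\]
Expand the propagator in the hopping. Odd orders have zero trace, and each hopping operator anticommutes with $\sigma_z$. Therefore $x/2=\sum_{n\ge0}(-\rho)^nc_n$, with $c_0=\cos\pi\nu$ and
\begin{equation}
c_n=\int_{0<\tau_1<\dots<\tau_{2n}<T_0}\cos\Big(\pi\nu-\sum_{j=1}^n[\varphi(\tau_{2j})-\varphi(\tau_{2j-1})]\Big)\prod_{i=1}^{2n}J(\tau_i)\,d\tau_i ,
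\qquad |c_n|\le\frac{\Theta^{2n}}{(2n)!}.
\label{cn}
\end{equation}
The same expansion over two cycles of opposite sign gives
\begin{equation}
|y/2-\cos2\pi\nu|\le\cosh2\Lambda-1 .
\label{ybound}
\end{equation}

The integrand of $c_1$ is invariant under $(\tau_1,\tau_2)\to(\tau_2,\tau_1+T_0)$. Thus $c_1$ is half the integral over $0<\tau_1<T_0$ and $0<\tau_2-\tau_1<T_0$. By the Jacobi--Anger expansion, the periodic function $J(t)e^{i[\varphi(t)-td]}=\sum_ng_ne^{in\omega t}$ has $|g_n|=t_0|(1+n\gamma)\J_n(\beta)|$. It follows that
\begin{equation}
c_1=\frac{T_0}{2}\sum_n|g_n|^2\int_0^{T_0}\cos[\pi\nu-(d+n\omega)t]\,dt
=\frac{\Theta^2\sin\pi\nu}{2\pi}\sum_n\frac{(1+n\gamma)^2\J_n^2(\beta)}{n+\nu}.
\label{c1}
\end{equation}
Substitute $1+n\gamma=(1-\nu\gamma)+\gamma(n+\nu)$. Then use $\sum\J_n^2=1$, $\sum n\J_n^2=0$, and the sum rule \cite{Newberger}
\[
\sum_n\frac{\J_n^2(\beta)}{n+\nu}=\frac{\pi\J_\nu(\beta)\J_{-\nu}(\beta)}{\sin\pi\nu}.
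\]
The result is $c_1=\kappa\Theta^2$, with $\kappa$ as in Eq.~(\ref{kappa}). Integer $\nu$ follows by continuity.

At $d=0$, a cycle of $u=\pm\sin\omega t$ has the first-order hopping amplitude $t_0T_0\J_0(\beta)e^{\pm i\beta}$. Adding the four cycles gives the Dirac dispersion quoted in Sec.~IV.

\emph{Proof of Theorem~\ref{th2}(a).} For $n\geq1$, the phase in Eq.~(\ref{cn}) contains $\nu$ times a nonconstant linear function of the $\tau_i$. Apply the Riemann--Lebesgue lemma to each term, and use the factorial bound to sum over $n$. As $\nu\to\infty$, the function $x-2\cos\pi\nu$ and its $\nu$ derivative tend to zero uniformly in $\rho\in[0,9]$. So does $y-2\cos2\pi\nu$.

For a large half-integer $\nu_0$ and each $\rho$, the function $x$ therefore has exactly one zero $\nu(\rho)$ with $|\nu-\nu_0|<1/4$. This zero is simple and analytic in $\rho$, and $y\ne2$ there. Moreover $\nu(0)=\nu_0$ and $\nu'(0)=-c_1/(\pi\sin\pi\nu_0)$.

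For half-integers, $|\nu_0/(n+\nu_0)|\le1+2|n|$. By dominated convergence, $\nu_0$ times the last sum in Eq.~(\ref{c1}) tends to $\sum|g_n|^2/t_0^2>0$. Hence $\nu'(0)\neq0$ for large $\nu_0$, and $\nu'$ has only finitely many zeros in $[0,9]$. Choose $\rho_*\in(1,9)$ away from them, and set $d=\omega\nu(\rho_*)$. Then $\partial_\rho x\ne0$ and $\nabla\rho\neq0$ on the ring $\rho=\rho_*$. Theorem~\ref{th1}(b) applies, and it also covers all nearby $d$.

\emph{Proof of (b).} Here $\Lambda\le3/4$, so that $\eta<0.049$, $\cosh\Lambda-1<0.295$ and $\cosh2\Lambda-1<1.353$. By Eq.~(\ref{cn}),
\begin{equation}
\big|\tfrac12\partial_\rho x+\kappa\Theta^2\big|\le\Theta^2\sum_{n\ge2}\frac{n\Lambda^{2n-2}}{(2n)!}=\eta\,\Theta^2 .
\label{mono}
\end{equation}
This proves monotonicity. If $x(\rho_*)=0$, it also gives $|x|\ge2\Theta^2(|\kappa|-\eta)|\rho-\rho_*|$.

Since $|\rho^n-\rho_*^n|\le9^n$, we have $|x|\le2(\cosh\Lambda-1)<0.59$ everywhere. Equation~(\ref{disp}) then gives $\sin(\theta/2)<0.59$, so $\theta<\pi/2$. At $\rho=0$ the same estimate reads $|\cos\pi\nu|<0.295$, and Eq.~(\ref{ybound}) yields $y<1.06$. Consequently
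\[
\theta\ge2\sin(\theta/2)\ge\sqrt{0.94}\,|x| .
\]
Using $2\Theta^2/T=\pi t_0^2/\omega$ and $\pi\sqrt{0.94}>3$, we obtain Eq.~(\ref{bound}). This excludes all other nodes.

\emph{Proof of (c).} At fixed $\beta$ and $t_1/t_0$, the function $x$ is analytic in $\nu$ and $\Theta^2\rho$. The implicit function theorem at $\nu=1/2$ gives the zero $\nu=\frac12-\kappa_0\Theta^2\rho_*/\pi+O(\Theta^4)$, which is Eq.~(\ref{offset}). At this offset, Eqs.~(\ref{ybound}) and (\ref{mono}) give $y=-2+O(\Theta^2)$ and $|x|=2|\kappa_0|\Theta^2|\rho-\rho_*|[1+O(\Theta^2)]$. Equation~(\ref{slope}) follows from Eq.~(\ref{disp}). \hfill$\square$

\section{Proof of the classification}

\subsection{The nodal polynomial}

Treat the $mN^2$ entries of the $M_\alpha$ as independent complex variables. Let $\mu_i$ be the eigenvalues of $U_w$. The discriminant $\mathcal D=\prod_{i<j}(\mu_i-\mu_j)^2$ is a nonzero homogeneous polynomial in these variables, with integer coefficients. Write
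\begin{equation}
\mathcal D=P^2R,
\end{equation}
where $R$ has no repeated factor. The polynomial $P$ is homogeneous, is unique up to a constant, and can be chosen with rational coefficients. Simultaneous conjugation of the $M_\alpha$ leaves $\mathcal D$ unchanged, so it changes $P$ at most by a constant factor.

\begin{lemma}\label{l1}
For any smooth pulses and almost every constant $(h_\alpha)\in U(N)^m$, the pulses $h_\alpha M_\alpha(\vec k)$ give at most countably many nodes at which $P\ne0$.
\end{lemma}

\begin{proof}
On $U(N)^m$ we have $\mathcal D/(\det U_w)^{N-1}=\pm\prod_{i<j}|\mu_i-\mu_j|^2$, with a fixed sign. Every zero is thus an extremum, and the derivatives of $\mathcal D$ along $U(N)^m$ vanish there. The tangent space of $U(N)^m$ spans $\mathbb C^{mN^2}$ over $\mathbb C$, so the full gradient vanishes. At a node with $P\neq0$ this gives $R=0$ and $\nabla R=0$.

Because $R$ has no repeated factor, these equations define a set of complex codimension at least two. The manifold $U(N)^m$ is totally real and has real dimension $mN^2$. Its intersection with this set is therefore a real algebraic set of codimension at least two, which is a finite union of smooth manifolds of such codimension.

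The map $(\vec k,h)\mapsto(h_\alpha M_\alpha(\vec k))$ is a submersion. By the parametric transversality theorem, it is transverse to all these manifolds for almost every fixed $h$. Their preimages in the two-dimensional disc are then discrete or empty.
\end{proof}

The $h_\alpha$ can be taken arbitrarily close to the identity. Thus a word with constant $P$ does not protect nodal lines.

Now set $M_\alpha=\diag(z_1,\dots,z_N)$ for all $\alpha$, so that $\mathcal D=\prod_{i<j}(z_i^L-z_j^L)^2$. The restriction of $P$ is nonzero and, by homogeneity, has the same degree as $P$. It is a product of distinct factors $z_i-\xi z_j$ with $\xi^L=1$. Let $\Omega$ be the set of $\xi$ that occur. Conjugation by permutation matrices shows that $\Omega$ is the same for every ordered pair $(i,j)$. Hence $P$ is nonconstant exactly when $\Omega\ne\emptyset$.

For an $L$th root of unity $\xi$, define
\begin{equation}
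F_\alpha(\xi)=\sum_{l:\,w_l=\alpha}\xi^{\,l-1}.
\end{equation}
Call $\xi$ \emph{active} if $F_\alpha(\xi)\ne0$ for some $\alpha$. The root $1$ is always active. If all active roots lie in the subgroup of order $L'<L$, Fourier inversion shows that $w$ has period $L'$. Therefore \emph{the active roots of a primitive word generate all $L$th roots of unity}.

\begin{lemma}\label{l2}
Let $\xi$ be active. Then $\xi\notin\Omega$. If $N\ge3$, then also $\xi^{-1}\Omega\subset\Omega$.
\end{lemma}

\begin{proof}
Choose $L$th roots of unity $\xi_1,\xi_2$ with $\xi_1/\xi_2=\xi$, and any further such root $\xi_3$ if $N\geq3$. Near $z_i=\xi_i$ use the coordinates $s_i=z_i^L-1$. Fix any remaining $z_4,\dots,z_N$ so that their $L$th powers are distinct and different from $1$. For one letter $\alpha$ with $F_\alpha(\xi)\ne0$, give the $(1,2)$ and $(2,1)$ entries of $M_\alpha$ the value $\lambda$.

To first order in $(s,\lambda)$, the upper $2\times2$ block of $U_w-I$ is
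\[
\begin{pmatrix}s_1&\lambda F_\alpha(\xi)/\xi_2\\ \lambda F_\alpha(\bar\xi)/\xi_1&s_2\end{pmatrix},
\]
and the rest of $U_w$ is diagonal. Put $\chi=|F_\alpha(\xi)|^2/(\xi_1\xi_2)\neq0$ and
\[
Q_1=(s_1-s_2)^2+4\chi\lambda^2,\qquad Q_2=(s_1-s_3)(s_2-s_3)-\chi\lambda^2 .
\]
Up to a nonzero constant, the lowest homogeneous part of $\mathcal D$ is $Q_1$ for $N=2$, and $Q_1Q_2^2$ for $N\ge3$. The form $Q_1$ is a product of two distinct linear factors. The form $Q_2$ has rank three and is irreducible.

The square of the lowest homogeneous part of $P$ divides that of $\mathcal D$. This leaves two possibilities.

(i) The lowest part of $P$ is constant. Then no ratio $\xi_i/\xi_j$ with $i\ne j$ is in $\Omega$.

(ii) $N\ge3$ and the lowest part is a multiple of $Q_2$. Setting $\lambda=0$ shows that the factors of $P$ vanishing at our point are exactly those for the pairs $(1,3)$ and $(2,3)$.

In both cases $\xi\notin\Omega$. If $N\ge3$ and $\zeta\in\Omega$, choose $\xi_3$ so that $\xi_1/\xi_3=\zeta$. Case (ii) must then hold, and $\xi^{-1}\zeta=\xi_2/\xi_3\in\Omega$.
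\end{proof}

For $L=1$ the lemma gives $\Omega=\emptyset$, which settles one-letter words.

\subsection{Three or more bands}

Let $w$ be primitive and $N\geq3$. By Lemma~\ref{l2}, the set $\Omega$ is invariant under the group generated by the active roots, which is the group of all $L$th roots of unity. Since $1\notin\Omega$, it must be empty. Hence $P$ is constant, and $w$ does not protect nodal lines.

\subsection{Two bands}

Allow different diagonal pulses $M_\alpha=\diag(z_{\alpha1},z_{\alpha2})$, and put $Z_i=\prod_\alpha z_{\alpha i}^{n_\alpha/q}$. Then $\mathcal D=(Z_1^q-Z_2^q)^2$. Each binomial $Z_1-\zeta Z_2$ with $\zeta\ne0$ is irreducible. Indeed, no variable divides it, and since the exponents $n_\alpha/q$ have no common divisor, an invertible monomial substitution makes $Z_1/Z_2$ a single variable. Thus on diagonal pulses
\begin{equation}
P={\rm const}\times\prod_{\zeta\in S}(Z_1-\zeta Z_2)
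\label{S}
\end{equation}
for a set $S$ of $q$th roots of unity, and $\Omega=\{\xi:\xi^{L/q}\in S\}$. Lemma~\ref{l2} gives $1\notin S$. Because $P$ has rational coefficients, $S$ contains all Galois conjugates of its elements.

\emph{Necessity in (a).} If $w$ protects nodal lines, then $S\ne\emptyset$, so $q>1$. Suppose that $q$ is prime. All $q$th roots of unity other than $1$ are then conjugate, so all of them lie in $S$. By Lemma~\ref{l2}, every active root obeys $\xi^{L/q}=1$. Hence $w$ is not primitive.

\emph{Sufficiency in (a).} Let $q=rr'$ with $r,r'\ge2$. Let $p$ be the word that lists the letters in order, with $n_\alpha/q$ consecutive copies of each. Let $p'\ne p$ be the cyclic shift that moves the first of these groups to the end. The word
\begin{equation}
w=p^{\,r(r'-1)}\,p'^{\,r}
\end{equation}
has the required multiplicities.

If $w$ were an $e$-fold repetition with $e>1$, then $e$ would divide $q$. The repeated unit would consist of whole blocks of length $L/q$. This is impossible, because the sequence of blocks $p\cdots p\,p'\cdots p'$ is not a repetition. So $w$ is primitive.

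On a disc we may normalize the pulses continuously to lie in $SU(2)$. The matrices $U_p$ and $U_{p'}$ are conjugate. Where $\tr U_p=2\cos(\pi/r)$, both have $r$th power $-I$, and so $U_w=\pm I$. Take every pulse equal to $\exp[-i\sigma_z(\pi/r+k_x)q/L]$. Then $\tr U_p-2\cos(\pi/r)$ has a simple zero along $k_x=0$. By the implicit function theorem, an arc of zeros survives every $C^1$-small perturbation.

\emph{Proof of (b).} By (a), $m\ge2$ and $q\ge4$. Hence $L\ge8$, with equality only for two letters that occur four times each. In that case $S$ is a nonempty subset of $\{-1,i,-i\}$. If $\pm i\in S$, no primitive eighth root of unity is active, and $w$ is not primitive. So $S=\{-1\}$, which gives $i\in\Omega$ and $F_a(i)=0$.

Let $r_j$ count the letters $a$ at positions congruent to $j$ modulo 4. The equation $F_a(i)=0$ says that $r_0=r_2$ and $r_1=r_3$, and the $r_j$ add up to four. Either $w$ alternates, and is not primitive, or all $r_j=1$. The sixteen words with all $r_j=1$ are the eight cyclic shifts of $w_8$ and the eight cyclic shifts of $a^4b^4$.

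For $a^4b^4$, take $M_b=\diag(-1,1)$ and $M_a=I+X$. If $S=\{-1\}$, then $P$ vanishes at $X=0$. But $U_w=(I+X)^4$, so the lowest part of $\mathcal D$ is $16[(\tr X)^2-4\det X]$. This has no repeated factor, which is a contradiction. Cyclic shifts do not change $\mathcal D$, so only $w_8$ remains. It is the case $r=r'=2$ of the construction above.

\emph{Proof of (c).} Necessity follows from Lemma~\ref{l1}. For sufficiency, the factor by which conjugation multiplies $P$ is a character of $SL(2,\mathbb C)$, and is therefore trivial. On $SU(2)$, complex conjugation coincides with conjugation by $i\sigma_y$. Since $P$ has real coefficients, it is real on $SU(2)^m$.

If $P$ is nonconstant, Eq.~(\ref{S}) shows that it has a simple zero $\phi_0$ along the family $M_\alpha=e^{-i\phi\sigma_z}$. Setting $\phi=\phi_0+k_x$ gives a line of zeros of $P$, and hence of nodes. This line persists by the implicit function theorem. \hfill$\square$

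Finally, diagonal $SU(2)$ pulses with mean offset $d$ have $Z_1/Z_2=e^{-idT/q}$. Since $1\notin S$, the polynomial $P$ is nonzero on the compact set of diagonal pulses with $Z_1=Z_2$, and hence on a neighborhood of it. By Duhamel's formula, the pulses lie in this neighborhood when $|d|T$ and the integrated hopping are small. Lemma~\ref{l1} then gives the statement at the end of Sec.~V\,A.

\section{Leakage to higher bands}

We bound the leakage by the standard iteration of Kato's adiabatic construction \cite{Kato,Berry,Nenciu}. The argument is included to show that the constants are uniform in the lattice.

Fix $\vec k$ and one pulse. In the time $s=t/\tau$, its propagator $\mathcal M(s)$ obeys $i\varepsilon\partial_s\mathcal M=h\mathcal M$, where $h=H_0/g+\varepsilon W$. Take as a contour the boundary of the union of the discs of radius $1/2$ around $E_1/g$ and $E_2/g$. It has length at most $2\pi$ and stays at distance at least $1/2$ from the spectrum of $H_0/g$. All estimates below use only these two facts and the $B_j$.

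Start from $K_{-1}=\varepsilon W$. For $j\ge0$, let $\Pi_j$ be the spectral projector of $h_j=h-K_{j-1}$ inside the contour, and put
\[
K_j=i\varepsilon[\partial_s\Pi_j,\Pi_j],\qquad D_j=K_j-K_{j-1}.
\]
Then $\Pi_0=\Pi$, $K_0=0$ and $D_0=O(\varepsilon)$. Suppose that $D_j=O(\varepsilon^{j+1})$, together with each of its $s$ derivatives. Since $h_{j+1}-h_j=-D_j$, the resolvent identity gives $\Pi_{j+1}-\Pi_j=O(\varepsilon^{j+1})$ in the same sense. Hence $D_{j+1}=O(\varepsilon^{j+2})$.

The same induction shows that $K_j$ and $\Pi_j-\Pi$ vanish to all orders at $s=0$ and $s=1$. For each fixed $j$ the construction is valid for small $\varepsilon$. For larger $\varepsilon$, the bounds below hold after increasing the constants.

By construction, $i\varepsilon\partial_s\Pi_j=[h_j+K_j,\Pi_j]=[h+D_j,\Pi_j]$. The evolution generated by $h+D_j$ thus carries $\Pi$ exactly into $\Pi_j(s)$. Comparing it with $\mathcal M$ by Duhamel's formula gives
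\begin{equation}
\|[1-\Pi_j(s)]\,\mathcal M(s)\,\Pi\|=O(\varepsilon^j).
\label{leak}
\end{equation}
At $s=1$, the leakage $\ell=\max_\alpha\|(1-\Pi)\mathcal M_\alpha(1)\Pi\|$ is therefore $O(\varepsilon^n)$ for every $n$.

On the range of $\Pi$, write the polar decomposition $\Pi\mathcal M_\alpha(1)\Pi=\tilde M_\alpha G_\alpha$. Here $\tilde M_\alpha$ is unitary and $1-\ell^2\le G_\alpha\le1$. For a unit vector $\psi$ in this range,
\[
\|\mathcal M_\alpha(1)\psi-\tilde M_\alpha\psi\|^2=2-2\langle\psi|G_\alpha|\psi\rangle\le2\ell^2 .
\]
Replacing the eight pulses one at a time, we obtain
\begin{equation}
\big\|[\,\mathcal U-(\tilde M_a\tilde M_b)^2(\tilde M_b\tilde M_a)^2\,]\,\Pi\big\|\le8\sqrt2\,\ell .
\label{tele}
\end{equation}
Where $\tr\tilde M_a\tilde M_b=0$, the Cayley--Hamilton theorem makes the product in Eq.~(\ref{tele}) equal to the phase $(\det\tilde M_a\tilde M_b)^2$. This proves Eq.~(\ref{cont}) at the zeros of the real function
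\[
\tilde x=\frac{\tr\tilde M_a\tilde M_b}{\sqrt{\det\tilde M_a\tilde M_b}} .
\]

It remains to fix the square root and compare $\tilde x$ with $x^0$. Equation~(\ref{leak}) with $j=1$ gives $(1-\Pi)\mathcal M(s)\Pi=O(\varepsilon)$ for all $s$. Hence $\Pi\mathcal M\Pi$ obeys the projected Schr\"odinger equation in $s$ up to the term $\Pi W(1-\Pi)\mathcal M\Pi=O(\varepsilon)$. So $\tilde M_\alpha$ differs from the projected propagator by $O(\varepsilon)$.

Choose the square root nearest to $\exp(-\frac i2\int\tr\Pi H\Pi\,dt)$, with the integral taken over one pulse of each kind. For small $\varepsilon$ this choice is continuous in $\vec k$, and it gives $\tilde x=x^0+O(\varepsilon)$. \hfill$\square$

\end{document}
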